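# Syntactic Axiomatizations of Weighted First- and Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achilleos and Pedersen (2021) axiomatized weighted monadic second-order logic under its abstract semantics. Their system contains a rule that reduces an equation to a counting statement of non-elementary size, and they asked for a more syntactic system. We show that this rule can be deleted, with nothing added in its place, both for the full logic and for its first-order version. For the latter we prove that two first-order formulas with equally many solutions on every word admit a first-order definable bijection between their solutions. We then add four rules and obtain a complete axiomatization of the second-order logic over every proper semiring. These include the natural numbers, all commutative rings, and all finite semirings. In contrast, the valid inequalities have no effective axiomatization.

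**Index Terms:** weighted logic, axiomatization, definable bijection, aperiodic monoid, proper semiring

## I. Introduction

A formula of a weighted logic assigns a quantity to each word. Droste and Gastin [8] introduced weighted monadic second-order logic to describe the behaviours of weighted automata. Gastin and Monmege [13] isolated the logic core-wMSO and gave it an abstract semantics, in which a formula returns a multiset of sequences of weights. Values in a particular semiring are obtained by aggregating this multiset. The first-order version, core-wFO, was studied in [9].

Achilleos and Pedersen [1, Theorem 7] gave a complete equational system for core-wMSO. Their axioms (C1)–(C16) are elementary laws of sums, products and conditionals. Their last axiom, (C17), is of a different kind. One computes a non-elementary bound on the length of a shortest word separating the two formulas, and then proves in MSO that their multiplicities agree up to a threshold exponential in that bound. The paper ends by asking for a more syntactic axiomatization, for a modular treatment of concrete semantics, and for axioms for inequality.

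*Our contribution.* We address these three questions.

Our main result is that **(C1)–(C16) are already complete, for core-wMSO and for core-wFO** (Theorem 4). We first derive a rule that changes the variables of a sum along a definable bijection. We then show that every valid equation is witnessed by such a bijection. The principal new ingredient is the first-order case (Theorem 3).

Next, we add three laws for computing with weights and an induction rule. The resulting system is complete for core-wMSO over every proper semiring (Theorem 6).

Finally, a standard reduction shows that multiset inclusion has no effective axiomatization (Theorem 7). It also removes the assumption of two weights from the undecidability theorem of [1].

*Related work.* We know of no axiomatization of these logics other than [1]. The closest antecedent of our method is due to Béal, Lombardy and Sakarovitch [2]. They prove that two equivalent $\mathbb N$-automata are conjugate to a third, and use conjugacy to construct letter-to-letter rational bijections between regular languages with the same growth function. Our second-order bijection theorem (Theorem 2) is a logical form of their argument, and we claim no novelty for its idea. That construction gives no control over aperiodicity.

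Pumping arguments that lower the number of variables appear in the work of Colcombet, Douéneau-Tabot and Lopez [7] on integer combinations of counting formulas. They also appear in the reparameterization theorems of Bojańczyk [3] and of Nguyễn and Parys [16]. Our induction on arity follows this pattern, but those results do not provide a bijection between two given formulas. Definable bijections in Presburger groups are studied in [6].

Proper semirings were introduced by Ésik and Maletti [12]. Proving completeness through simulations is an established method for rational expressions; see Ésik and Kuich [11]. Recently, Bojańczyk, Lewandowski and Michno [4] axiomatized rational string functions. Ten Cate and Gastin [5] proved Kamp theorems for weighted first-order logic, using a semantic normal form similar to that of our Lemma 2.

## II. Preliminaries

We write $w[p..q]$ for the factor of $w$ from position $p$ to position $q$, and $\uplus$ for multiset union. *Bounded* always means bounded independently of the word. We use the Büchi–Elgot–Trakhtenbrot theorem: a property of words with valuations is MSO-definable if and only if its usual encoding is a regular language.

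We need some standard facts about first-order logic [17], [20]. Fix a finite alphabet $A$ and a quantifier rank. Let $h:A^*\to M$ identify the words that satisfy the same FO sentences of that rank. Then $h$ is a surjective morphism onto a finite monoid, and its fibres are FO-definable. The monoid is *aperiodic*: for some $\omega\ge1$, every $m\in M$ satisfies $m^\omega=m^{\omega+1}$.

If positions $p_1<\dots<p_k$ factor a word as $u_0a_1u_1\cdots a_ku_k$, their *type* is
$$\tau(\vec p)=(h(u_0),a_1,h(u_1),\dots,a_k,h(u_k)).$$
The type determines which FO formulas of the chosen rank hold at $\vec p$.

Elements $m,m'\in M$ are $\mathcal L$-, $\mathcal R$- or $\mathcal J$-equivalent when $Mm=Mm'$, $mM=m'M$ or $MmM=Mm'M$, respectively. The following hold [17].

- **(G1)** Right multiplication preserves $\mathcal L$-equivalence, and left multiplication preserves $\mathcal R$-equivalence.
- **(G2)** If $mn\mathrel{\mathcal J}m$, then $mn\mathrel{\mathcal R}m$. If $nm\mathrel{\mathcal J}m$, then $nm\mathrel{\mathcal L}m$.
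- **(G3)** As $M$ is aperiodic, an $\mathcal R$-class $\rho$ and an $\mathcal L$-class $\lambda$ within one $\mathcal J$-class have exactly one common element, written $[\rho,\lambda]$.

For a word $u$, we write $\lambda u$ for the $\mathcal L$-class containing $\lambda h(u)$, and $u\rho$ for the $\mathcal R$-class containing $h(u)\rho$.

## III. Syntax and semantics

Fix a nonempty finite alphabet $\Sigma$ and a nonempty set $R$ of weights. Let $\varphi$ range over MSO formulas with the order and the letter predicates $P_a$. Let $r$ range over $R$, and $V,W$ over variables of either order. Step formulas $\Psi$ and core-wMSO formulas $\Phi$ are given by
$$\Psi::=r\mid\varphi\,?\,\Psi:\Psi,\qquad \Phi::=\mathbf 0\mid{\textstyle\prod_x}\Psi\mid\varphi\,?\,\Phi:\Phi\mid\Phi+\Phi\mid{\textstyle\sum_V}\Phi .$$
In core-wFO, all conditions and all summation variables are first-order. We abbreviate $\varphi\,?\,\Phi:\mathbf 0$ to $\varphi\,?\,\Phi$. We write $\bigoplus$ for a finite iteration of $+$, the empty one being $\mathbf 0$.

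Formulas are evaluated at a nonempty word $w$ with a valuation $\sigma$. A conditional selects its first branch if the condition holds, and its second otherwise. Thus a step formula returns a weight. Unfolding its conditionals gives a Boolean formula $\varphi(\Psi,r)$ saying that $\Psi$ returns $r$.

A core formula returns a finite multiset $[\![\Phi]\!](w,\sigma)$ of words over $R$:

- $\mathbf 0$ returns the empty multiset, and $+$ is interpreted as $\uplus$;
- $\prod_x\Psi$ returns the single word $r_1\cdots r_{|w|}$, where $r_p=[\![\Psi]\!](w,\sigma[x\mapsto p])$;
- $\sum_V\Phi$ returns $\biguplus_v[\![\Phi]\!](w,\sigma[V\mapsto v])$, over all positions or all sets of positions $v$.

Throughout, $\Gamma$ is a finite set of Boolean formulas. We write $\Phi_1\sim_\Gamma\Phi_2$ if the two formulas have the same value at every model $(w,\sigma)$ of $\Gamma$, and likewise for step formulas.

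## IV. Axioms

### A. The proof system

As in [1], we fix a complete calculus for MSO or FO on finite words. Hence $\Gamma\vdash\varphi$ holds exactly when every model $(w,\sigma)$ of $\Gamma$ satisfies $\varphi$.

Equations are derived by reflexivity, symmetry, transitivity, congruence for $+$ and for conditionals, and the axioms of Table I. Step formulas have their own copies of (C6)–(C9), called (S1)–(S4). An equation displayed without a context is asserted under every $\Gamma$.

| | |
|---|---|
| (C1) | $\Phi+\mathbf 0\approx\Phi$ |
| (C2) | $\Phi_1+\Phi_2\approx\Phi_2+\Phi_1$ |
| (C3) | $(\Phi_1+\Phi_2)+\Phi_3\approx\Phi_1+(\Phi_2+\Phi_3)$ |
| (C4) | $\Gamma\vdash\Psi_1\approx\Psi_2$ implies $\Gamma\vdash\prod_x\Psi_1\approx\prod_x\Psi_2$, if $x$ is not free in $\Gamma$ |
| (C5) | $\prod_x\Psi\approx\prod_y\Psi[y/x]$, if $y$ does not occur in $\Psi$ |
| (C6) | $\Gamma\vdash\Phi_1\approx\Phi_2$ implies $\Gamma,\varphi\vdash\Phi_1\approx\Phi_2$ |
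| (C7) | $\neg\varphi\,?\,\Phi_1:\Phi_2\approx\varphi\,?\,\Phi_2:\Phi_1$ |
| (C8) | $\Gamma\vdash\varphi$ implies $\Gamma\vdash\varphi\,?\,\Phi_1:\Phi_2\approx\Phi_1$ |
| (C9) | $\Gamma,\varphi\vdash\Phi_1\approx\Phi$ and $\Gamma,\neg\varphi\vdash\Phi_2\approx\Phi$ imply $\Gamma\vdash\varphi\,?\,\Phi_1:\Phi_2\approx\Phi$ |
| (C10) | $(\varphi\,?\,\Phi_1:\Phi_2)+\Phi\approx\varphi\,?\,(\Phi_1+\Phi):(\Phi_2+\Phi)$ |
| (C11) | $\Gamma\vdash\Phi_1\approx\Phi_2$ implies $\Gamma\vdash\sum_V\Phi_1\approx\sum_V\Phi_2$, if $V$ is not free in $\Gamma$ |
| (C12) | $\sum_V\Phi\approx\sum_W\Phi[W/V]$, if $W$ does not occur in $\Phi$ |
| (C13) | $\sum_V\sum_W\Phi\approx\sum_W\sum_V\Phi$ |
| (C14) | $\sum_V(\Phi_1+\Phi_2)\approx\sum_V\Phi_1+\sum_V\Phi_2$ |
| (C15) | $\varphi\,?\,\sum_V\Phi_1:\sum_V\Phi_2\approx\sum_V(\varphi\,?\,\Phi_1:\Phi_2)$, if $V$ is not free in $\varphi$ |
| (C16) | $\Gamma\vdash\exists!V.\varphi$ implies $\Gamma\vdash\Phi\approx\sum_V\varphi\,?\,\Phi$, if $V$ does not occur in $\Phi$ |

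*Table I. The axioms of [1], without (C17).*

In [1], (C15) is printed with its branches exchanged and without its side condition; we give the intended sound form. In (C16), $\varphi$ may have free variables besides $V$.

The first derived rules are those of [1, Proposition 1].

**Proposition 1.**

1. If $\Gamma,\varphi\vdash\Phi_1\approx\Phi_2$ and $\Gamma,\neg\varphi\vdash\Phi_1\approx\Phi_2$, then $\Gamma\vdash\Phi_1\approx\Phi_2$.
2. If $\Gamma\vdash\neg\varphi$, then $\Gamma\vdash\varphi\,?\,\Phi_1:\Phi_2\approx\Phi_2$.
3. If $\Gamma$ has no model, every equation is derivable under $\Gamma$.

*Proof.* For (1), (C9) equates $\varphi\,?\,\Phi_1:\Phi_1$ with both $\Phi_1$ and $\Phi_2$. Item (2) follows from (C7) and (C8). Item (3) follows from (2) and (C8). ∎

We may therefore argue *by cases*: split on finitely many conditions, discard inconsistent cases, resolve the conditionals, and simplify with (C1)–(C3).

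**Theorem 1** ([1, Theorem 3]). *For step formulas over MSO or over FO, $\Psi_1\sim_\Gamma\Psi_2$ if and only if $\Gamma\vdash\Psi_1\approx\Psi_2$.*

### B. Change of variables

**Lemma 1.**

1. $\Gamma\vdash\sum_V\mathbf 0\approx\mathbf 0$.
2. Let $\vec W$ be distinct variables that are not free in $\Gamma$ and do not occur in $\Phi$. Suppose that, in each model of $\Gamma$, at most one value of $\vec W$ satisfies $\theta$. Then
$$\Gamma\vdash{\textstyle\sum_{\vec W}}\,\theta\,?\,\Phi\approx(\exists\vec W.\theta)\,?\,\Phi .$$

*Proof.* (1) Let $\varphi$ say that $V$ is the first position, or the empty set, according to its order. In the empty context, (C16), cases and (C11) give $\mathbf 0\approx\sum_V\varphi\,?\,\mathbf 0\approx\sum_V\mathbf 0$. Now apply (C6).

(2) For a single variable $W$, split on $\exists W.\theta$. If it holds, both sides are provably equal to $\Phi$, by (C16) and (C8). If it fails, then $\theta\,?\,\Phi\approx\mathbf 0$. Since $W$ is not free in the context, (C11) and (1) equate the left side with $\mathbf 0$. The right side also equals $\mathbf 0$.

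For a longer tuple, eliminate the innermost sum in this way, using (C11), and continue by induction. ∎

By (C14) and Lemma 1(1), $\sum_V$ distributes over every finite sum.

**Definition 1.** A formula is in *normal form* if it has the shape
$$\bigoplus_{i}\ \sum_{\vec V_i}\varphi_i\,?\prod_x\Psi_i ,$$
where the tuples $\vec V_i$ may be empty. A *witness* at $(w,\sigma)$ is a pair $(i,\vec v)$ with $(w,\sigma[\vec V_i\mapsto\vec v])\models\varphi_i$. Its *weight* is the word returned by $\prod_x\Psi_i$ under this valuation.

The value of a normal form is the multiset of the weights of its witnesses.

**Lemma 2.** *Every formula is provably equal to one in normal form.*

*Proof.* We use structural induction in the empty context. The cases of $\mathbf 0$, products and $+$ are immediate, and $\sum_V$ distributes over finite sums. For conditionals, the following are derivable by cases:
$$\varphi\,?\,\Phi_1:\Phi_2\approx(\varphi\,?\,\Phi_1)+(\neg\varphi\,?\,\Phi_2),$$
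$$\varphi\,?\,{\textstyle\bigoplus_i}\Phi_i\approx{\textstyle\bigoplus_i}(\varphi\,?\,\Phi_i),\qquad \varphi\,?\,(\psi\,?\,\Phi)\approx(\varphi\land\psi)\,?\,\Phi.$$
After renaming $V$, Lemma 1(1) and (C15) also give $\varphi\,?\sum_V\Phi\approx\sum_V\varphi\,?\,\Phi$. These equations push a condition inwards until it reaches the products. ∎

*Remark 1.* The proof in [1] goes on to merge all summands into one. This is impossible in core-wFO, where a single summand has at most one witness on a word of length one. We therefore keep the outer finite sum.

Consider a context $\Gamma$ and two normal forms
$$\Phi=\bigoplus_i\sum_{\vec V_i}\varphi_i\,?\prod_x\Psi_i,\qquad\Phi'=\bigoplus_j\sum_{\vec W_j}\varphi'_j\,?\prod_x\Psi'_j.\tag{1}$$
Let $U$ be the set of variables free in $\Gamma$, $\Phi$ or $\Phi'$. By (C5) and (C12), we assume that $x$ and all the summation variables are distinct and freshly chosen.

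**Lemma 3** (Change of variables). *Let $\theta_{ij}$ have its free variables among $U,\vec V_i,\vec W_j$. Suppose that, in every model of $\Gamma$, the pairs $((i,\vec v),(j,\vec u))$ satisfying $\theta_{ij}(\vec v,\vec u)$ form a weight-preserving bijection from the witnesses of $\Phi$ to those of $\Phi'$. Then $\Gamma\vdash\Phi\approx\Phi'$.*

*Proof.* Fix $i$. Under $\Gamma$, the formulas $\exists\vec W_j.\theta_{ij}$ are mutually exclusive, and their disjunction is equivalent to $\varphi_i$. Moreover, at most one value of $\vec W_j$ satisfies $\theta_{ij}$. Cases and Lemma 1(2) give
$$\Gamma\vdash\varphi_i\,?\prod_x\Psi_i\ \approx\ \bigoplus_j(\exists\vec W_j.\theta_{ij})\,?\prod_x\Psi_i\ \approx\ \bigoplus_j\sum_{\vec W_j}\theta_{ij}\,?\prod_x\Psi_i.$$
Using (C11) and distributing, and then arguing symmetrically for $\Phi'$, we obtain
$$\Gamma\vdash\Phi\approx\bigoplus_{i,j}\sum_{\vec V_i}\sum_{\vec W_j}\theta_{ij}\,?\prod_x\Psi_i,\qquad\Gamma\vdash\Phi'\approx\bigoplus_{i,j}\sum_{\vec W_j}\sum_{\vec V_i}\theta_{ij}\,?\prod_x\Psi'_j.$$
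Since weights are preserved, $\Psi_i\sim_{\Gamma\cup\{\theta_{ij}\}}\Psi'_j$. Theorem 1, (C4) and cases yield $\Gamma\vdash\theta_{ij}\,?\prod_x\Psi_i\approx\theta_{ij}\,?\prod_x\Psi'_j$. We conclude by (C11) and (C13). ∎

**Example 1.** Let $\Sigma=\{a,b\}$, and let $\Gamma$ say that the word begins and ends with $a$. Write $\mathit{ab}(y)$ if a factor $ab$ starts at $y$, and define $\mathit{ba}(z)$ similarly. Matching each $ab$ with the next $ba$ shows that
$$\Gamma\vdash{\textstyle\sum_y}\,\mathit{ab}(y)\,?\,{\textstyle\prod_x}r\approx{\textstyle\sum_z}\,\mathit{ba}(z)\,?\,{\textstyle\prod_x}r .$$

## V. Definable Bijections

This section supplies the bijections needed in Lemma 3. It involves no weights.

**Definition 2.** A *family* $F$ over a finite alphabet $A$ is a finite list of formulas $\varphi_i(\vec V_i)$, with no further free variables. It assigns to $w\in A^+$ the set
$$F(w)=\{(i,\vec v)\mid w\models\varphi_i(\vec v)\}.$$
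In an *FO family*, all formulas and variables are first-order. Its *arity* is the greatest length of a tuple $\vec V_i$.

Families $F,G$ are *equinumerous* if $|F(w)|=|G(w)|$ for all $w$. A relation between $F(w)$ and $G(w)$ is *definable* if it is given, for all $w$, by one formula for each pair of indices.

### A. MSO

The idea, which comes from [2], is to group partial runs into packets of bounded size that remain balanced on every continuation.

**Theorem 2.** *Equinumerous MSO families admit an MSO-definable bijection.*

*Proof.* Encode the elements of the disjoint union $F(w)\sqcup G(w)$ by words $u\in B^{|w|}$ over a finite alphabet $B$. Each letter records the family, the index, and the variables present at its position.

There are a complete deterministic automaton $(Q,q_0,\delta)$ over $A\times B$ and a map $s:Q\to\{1,-1,0\}$ with the following property. The state reached on $(w,u)$ has sign $1$ if $u$ encodes an element of $F(w)$, and sign $-1$ if it encodes an element of $G(w)$. It has sign $0$ otherwise, including on the empty word. Put
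$$f_q(w)=\sum_{u\in B^{|w|}}s(\delta(q,(w,u))).$$

Call a finite multiset $K$ of states *balanced* if $\sum_{q\in K}f_q$ vanishes on $A^*$. The singleton of $q_0$ is balanced by hypothesis. If $K$ is balanced and $a\in A$, then so is the multiset $Ka$ of all $\delta(q,(a,b))$ with $q\in K$ and $b\in B$. This follows from $f_q(aw)=\sum_bf_{\delta(q,(a,b))}(w)$.

A *packet* is a minimal nonempty balanced multiset. Packets form an antichain in $\mathbb N^Q$, so there are finitely many by Dickson's lemma. Removing a balanced submultiset from a balanced multiset leaves a balanced one. Hence every balanced multiset is a union of packets.

Enumerate each packet as $K=(K_1,\dots,K_{|K|})$. For each $K$ and $a$, fix a decomposition of $Ka$ into packets $K^1,\dots,K^t$, together with a bijection
$$\pi_{K,a}:\{1,\dots,|K|\}\times B\to\{(c,l)\mid 1\le c\le t,\ 1\le l\le|K^c|\}$$
such that $\pi_{K,a}(k,b)=(c,l)$ implies $\delta(K_k,(a,b))=K^c_l$. By balance at the empty word, we can also fix a bijection $\iota_K$ from the indices of sign $1$ in $K$ to those of sign $-1$.

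Consider the deterministic transducer with states $(K,k)$ and initial state $((q_0),1)$. On reading $(a,b)$, it outputs $c$ and moves to $(K^c,l)$, where $(c,l)=\pi_{K,a}(k,b)$. At all times, $K_k$ is the current state of the original automaton.

For fixed $w$, the output determines the final packet $K$. Moreover, among the words $u$ producing a given output, each final index in $\{1,\dots,|K|\}$ is reached by exactly one. Both claims follow by induction on $|w|$, because the maps $\pi_{K,a}$ are bijections.

Match $u$ with $u'$ when they produce the same output and their final indices are $k$ and $\iota_K(k)$. This is a bijection from $F(w)$ to $G(w)$. A finite automaton checks it by running two copies of the transducer, so it is MSO-definable. ∎

### B. FO

The transducer above need not be aperiodic, so we use a different construction. We partition most $k$-tuples of positions into boxes of bounded size, over each of which the two families have equally many elements. What remains can be described with $k-1$ variables.

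We order the elements of an FO family lexicographically. This order is FO-definable, and hence so is the rank of an element within a definable set of bounded size.

The first lemma, familiar from reparameterization arguments, will handle the remainder.

**Lemma 4.** *Let $F,H$ be FO families, with $H$ of arity less than $k$. Suppose that an FO-definable relation relates every element of $F(w)$ to some element of $H(w)$, and every element of $H(w)$ to at most $N$ elements of $F(w)$, for a constant $N$. Then $F$ is in FO-definable bijection with a family of arity less than $k$.*

*Proof.* Let $g(f)$ be the least element related to $f$. Send $f$ to $g(f)$ together with the rank of $f$ in its fibre under $g$. This is a definable injection into $N$ disjoint copies of $H$, and its image is the required family. ∎

The next lemma provides the sides of the boxes. Graphs may have loops and parallel edges.

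**Lemma 5.** *Let $\mathcal G$ be a finite directed graph with $d$ vertices. Suppose that an FO-definable partial map labels positions with edges of $\mathcal G$, so that every interval of labelled positions spells a walk. Then there are disjoint sets of labelled positions, called blocks, such that lying in the same block is FO-definable and:*

1. *each block has at most $2^d$ positions, and its labels, read in order, form a closed walk;*
2. *each interval of labelled positions contains at most $2^d$ positions that lie in no block;*
3. *for each $t$, at most $d$ blocks contain both a position $\le t$ and a position $>t$.*

*Proof.* Number the vertices $v_1,\dots,v_d$, and treat each maximal labelled interval separately. We delete positions in $d$ stages, so that the surviving positions always spell a walk.

At stage $j$, consider all nonempty factors of the surviving walk that go from $v_j$ to $v_j$ and have all their interior vertices in $\{v_1,\dots,v_{j-1}\}$. These factors share no edge occurrence. Make each of them a block, and delete them all.

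We claim that, after stage $j$, every stretch of consecutive vertices from $\{v_1,\dots,v_j\}$ has at most $2^j-1$ vertices. This is trivial for $j=0$. In each maximal such stretch, stage $j$ deletes everything between the first and last visits to $v_j$. At most one visit remains, so the stretch has at most $2(2^{j-1}-1)+1$ vertices. Different stretches do not merge, since visits to the other vertices are untouched. This proves the claim.

It follows that blocks of stage $j$ have at most $2^{j-1}$ edges, which gives (1). The claim for $j=d$ gives (2). Blocks of one stage span disjoint intervals of the word, which gives (3).

Finally, suppose that survival up to stage $j$ is FO-definable. A block of stage $j$ consists of the survivors in a labelled interval $[p,q]$ such that $p$ and $q$ survive, the edge at $p$ starts at $v_j$, the edge at $q$ ends at $v_j$, and every surviving edge in $[p,q)$ ends in $\{v_1,\dots,v_{j-1}\}$. This is a first-order condition, so definability follows by induction on $j$. ∎

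Now let $h:A^*\to M$ be as in Section II. For $\mathcal J$-classes $J,J'$, define a graph $\mathcal G(J,J')$ as follows.

- Its vertices are the pairs $(\lambda,\rho)$ of an $\mathcal L$-class $\lambda\subseteq J$ and an $\mathcal R$-class $\rho\subseteq J'$.
- Its edges are the triples $(\lambda,a,\rho)$ with $a\in A$, with $\lambda,\lambda a\subseteq J$, and with $\rho,a\rho\subseteq J'$. This edge goes from $(\lambda,a\rho)$ to $(\lambda a,\rho)$.

An edge records how the factors on the two sides of a cut change when the cut moves over a letter.

Fix $k\ge1$, $\mathcal J$-classes $J_0,\dots,J_k$, an $\mathcal R$-class $\rho_0\subseteq J_0$, and an $\mathcal L$-class $\lambda_{k+1}\subseteq J_k$. Write $\mathcal G_i=\mathcal G(J_{i-1},J_i)$. By (G3), any choice of edges $e_i=(\lambda_i,a_i,\rho_i)$ of $\mathcal G_i$ determines a type
$$\tau(e_1,\dots,e_k)=([\rho_0,\lambda_1],a_1,[\rho_1,\lambda_2],\dots,a_k,[\rho_k,\lambda_{k+1}]).$$

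**Lemma 6.** *Let $c$ map types to integers, and let $C(w)$ be the sum of $c(\tau(\vec p))$ over all increasing $k$-tuples of positions of $w$. Suppose that $|C(w)|=O(|w|^{k-1})$. If $Z_i$ is a nonempty closed walk in $\mathcal G_i$ for each $i$, then*
$$S:=\sum_{e_1\in Z_1}\cdots\sum_{e_k\in Z_k}c(\tau(e_1,\dots,e_k))=0,$$
*where edges are counted with multiplicity.*

*Proof.* Let $Z_i$ start at the vertex $(\lambda_i,\rho_i)$ and spell the word $z_i$. Then $\lambda_iz_i=\lambda_i$ and $z_i\rho_i=\rho_i$. The edge of $Z_i$ corresponding to a factorization $z_i=sat$ is $(\lambda_is,a,t\rho_i)$.

Put $m_i=[\rho_i,\lambda_{i+1}]$ for $0\le i\le k$. The element $m_{i-1}h(z_i)$ lies in $\lambda_i$, and therefore in $\rho_{i-1}$ by (G2). By (G3) and the dual argument,
$$m_{i-1}h(z_i)=m_{i-1},\qquad h(z_i)m_i=m_i.\tag{2}$$
Choose words $u_i$ with $h(u_i)=m_i$. For $n_1,\dots,n_k\ge\omega$, let
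$$w(\vec n)=u_0z_1^{n_1}u_1\cdots z_k^{n_k}u_k .$$

First consider a tuple $\vec p$ with $p_i$ inside $z_i^{n_i}$ for every $i$. Say that $p_i$ factors its copy of $z_i$ as $s_ia_it_i$, and put $t_0=s_{k+1}=\varepsilon$. By (2), the monoid entries of $\tau(\vec p)$ are
$$h(t_i)\,m_i\,h(s_{i+1}),\qquad 0\le i\le k.$$
Since $h(t_i)m_i\in t_i\rho_i\subseteq J_i$, (G2) gives $h(t_i)m_i\in\lambda_{i+1}$. The displayed entry therefore lies in $\lambda_{i+1}s_{i+1}$, and dually it lies in $t_i\rho_i$. So $\tau(\vec p)=\tau(e_1,\dots,e_k)$, where $e_i=(\lambda_is_i,a_i,t_i\rho_i)$ is the corresponding edge of $Z_i$. Together, these tuples contribute $Sn_1\cdots n_k$ to $C(w(\vec n))$.

Every other tuple avoids one of the factors $z_j^{n_j}$. Let $g_j(\vec n)$ be the contribution of the tuples for which $j$ is the least such index. Changing $n_j$ does not change their types, because $h(z_j)^{n_j}=h(z_j)^\omega$. Thus
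$$C(w(\vec n))=Sn_1\cdots n_k+\sum_{j=1}^k g_j(\vec n),$$
where $g_j$ does not depend on $n_j$.

Take the alternating sum of this identity over the $2^k$ points of $\{\omega,\omega+t\}^k$. Each $g_j$ cancels, leaving $St^k$ on the right. The left side is $O(t^{k-1})$, so $S=0$. ∎

**Theorem 3.** *Equinumerous FO families admit an FO-definable bijection.*

*Proof.* We use induction on a common bound $k$ for the arities of the families $F$ and $G$.

If $k=0$, then $F(w)$ and $G(w)$ are sets of indices, determined by finitely many sentences. Fix a bijection for each pair of index sets of equal size, and let the sentences select it.

Let $k\ge1$. Split each formula according to the order type of its variables, identify equal variables, and sort the others. We may then assume that all formulas hold only at strictly increasing tuples. An element $(i,\vec p)$ is said to lie *over* $\vec p$.

Choose $h$ for the largest quantifier rank involved. For an increasing $k$-tuple $\vec p$, the number of elements of $F(w)$ over $\vec p$ minus the number for $G(w)$ is a function $c(\tau(\vec p))$ of its type. The families are equinumerous, and only $O(|w|^{k-1})$ elements lie over shorter tuples. Hence $c$ satisfies the hypothesis of Lemma 6.

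Fix $\mathcal J$-classes $J_0,\dots,J_k$. For a word $w$ of length $n$, let $D$ be the set of increasing $k$-tuples whose type $(m_0,a_1,\dots,a_k,m_k)$ has $m_i\in J_i$ for all $i$. As the classes vary, these finitely many FO-definable sets partition the increasing $k$-tuples.

*Step 1: blocks.* Let $J$ be a $\mathcal J$-class and $0\le t\le n$. By (G2), all suffixes of $w[1..t]$ with image in $J$ have their images in one $\mathcal L$-class. Call it $\lambda_J(t)$, leaving it undefined if there is no such suffix. Dually, let $\rho_J(t)$ be the $\mathcal R$-class given by the prefixes of $w[t+1..n]$ with image in $J$.

Give position $p$ the *$i$-label*
$$e_i(p)=(\lambda_{J_{i-1}}(p-1),\ w_p,\ \rho_{J_i}(p))$$
whenever this triple is defined and is an edge of $\mathcal G_i$. The edge then goes from $(\lambda_{J_{i-1}}(p-1),\rho_{J_i}(p-1))$ to $(\lambda_{J_{i-1}}(p),\rho_{J_i}(p))$. Consecutive labels therefore form a walk. The labelling is FO-definable, since the fibres of $h$ are.

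Lemma 5 provides blocks, which we call *$i$-blocks*. Let $d$ bound the number of vertices of every $\mathcal G_i$.

*Step 2: boxes.* A *box* is a product $B_1\times\dots\times B_k$ that is contained in $D$, where each $B_i$ is an $i$-block. Boxes are pairwise disjoint and of bounded size, and lying in the same box is FO-definable.

Put $\rho_0=\rho_{J_0}(0)$ and $\lambda_{k+1}=\lambda_{J_k}(n)$. Let $\vec p$ lie in a box, and set $p_0=0$ and $p_{k+1}=n+1$. The factor strictly between $p_i$ and $p_{i+1}$ has its image in $J_i$, so this image is $[\rho_{J_i}(p_i),\lambda_{J_i}(p_{i+1}-1)]$. Hence
$$\tau(\vec p)=\tau(e_1(p_1),\dots,e_k(p_k)).$$
Every block spells a closed walk. By Lemma 6, $F(w)$ and $G(w)$ have equally many elements over each box. Match these elements in lexicographic order. Their number is bounded, so the matching is FO-definable.

*Step 3: the remaining tuples.* For a $(k-1)$-tuple $\vec q$, let $I_i(\vec q)$ be the set of positions whose insertion into $\vec q$ at place $i$ gives a tuple of $D$.

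This set is an interval. Indeed, as the inserted position moves right, the factor on its left grows and the factor on its right shrinks. The two-sided ideals generated by their images therefore change monotonically.

Moreover, if $p-1,p,p+1\in I_i(\vec q)$, then $p$ has an $i$-label. Indeed, the factor on the left of $p$ has its image in $J_{i-1}$ both with and without $w_p$ appended. Likewise, the factor on its right has its image in $J_i$ both with and without $w_p$ prepended. By Lemma 5(2), at most $2^d+2$ positions of $I_i(\vec q)$ lie in no $i$-block.

Let $\vec p\in D$ lie in no box. Relate $\vec p$ to $(i,\vec q)$ in either of the following situations.

- **(a)** The position $p_i$ lies in no $i$-block, and $\vec q$ is $\vec p$ with $p_i$ removed.
- **(b)** Every $p_j$ lies in a $j$-block $B_j$, the tuple $\vec q$ belongs to $\prod_{j\ne i}B_j$, and $B_i$ meets $I_i(\vec q)$ without being contained in it.

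This relation is FO-definable, and $\vec p$ is related to at least one pair. For if (a) never applies, then $\prod_jB_j$ contains both $\vec p\in D$ and a tuple outside $D$. Pass from the first to the second by changing one coordinate at a time. Some step leaves $D$, and that step gives an instance of (b).

Conversely, fix $(i,\vec q)$. At most $2^d+2$ tuples are related to it by (a). In (b), $\vec q$ determines $B_j$ for all $j\neq i$. The block $B_i$ crosses one of the two ends of $I_i(\vec q)$, so Lemma 5(3) leaves at most $2d$ choices for it. Thus at most $2d\cdot2^{dk}$ tuples are related to $(i,\vec q)$ by (b).

*Step 4: induction.* Carry out Step 2 for every choice of $J_0,\dots,J_k$. The unmatched elements form equinumerous FO families $F'$ and $G'$. Each of their elements lies over a shorter tuple or over a tuple treated in Step 3, and boundedly many elements lie over any one tuple. By Lemma 4, $F'$ and $G'$ are in FO-definable bijection with families of arity less than $k$. The induction hypothesis gives an FO-definable bijection between them, which completes the matching. ∎

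## VI. Completeness for Full core-wMSO and core-wFO

To make the bijections preserve weights, we treat the weight of a witness as part of the input word.

**Theorem 4** (Completeness without (C17)). *For every finite $\Gamma$ and all core-wMSO formulas $\Phi,\Phi'$,*
$$\Phi\sim_\Gamma\Phi'\quad\text{if and only if}\quad\Gamma\vdash\Phi\approx\Phi'$$
*in the system of Table I. The same holds for core-wFO, with first-order $\Gamma$ and with derivations that are first-order throughout.*

*Proof.* Soundness is read off the semantics, as in [1]. In (C15), the condition selects the same branch for every value of $V$. In (C16), exactly one value of $V$ contributes.

For completeness, suppose that $\Phi\sim_\Gamma\Phi'$. By Lemma 2 and soundness, we may take the formulas to be as in (1). Let $R_0\subseteq R$ be a nonempty finite set containing their weights, and put $A=\Sigma\times2^U\times R_0$.

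For $\gamma\in R_0^{|w|}$, let $\langle w,\sigma,\gamma\rangle\in A^+$ be the word whose $p$th letter records $w_p$, the variables of $U$ present at $p$, and $\gamma_p$. These codes form an FO-definable language.

Define a family $F$ over $A$ as follows. On a code $\langle w,\sigma,\gamma\rangle$ with $(w,\sigma)\models\Gamma$, it consists of the witnesses of $\Phi$ that have weight $\gamma$. On all other words it is empty. The condition on the weight is definable: it says that $\varphi(\Psi_i,r)$ holds at every position $x$ whose last component is $r$. Define $G$ from $\Phi'$ in the same way.

On a code of a model of $\Gamma$, the sizes of these families are the multiplicities of $\gamma$ in $[\![\Phi]\!](w,\sigma)$ and $[\![\Phi']\!](w,\sigma)$. So $F$ and $G$ are equinumerous. Theorem 2, or Theorem 3 in the first-order case, gives formulas $\hat\theta_{ij}(\vec V_i,\vec W_j)$ that define a bijection between them.

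Rename bound variables to avoid capture. Obtain $\theta_{ij}$ from $\hat\theta_{ij}$ by replacing each atom $P_{(a,T,r)}(z)$ with
$$P_a(z)\ \land\ \text{“}T\text{ is the set of variables of }U\text{ present at }z\text{”}\ \land\ \varphi(\Psi_i,r)[z/x].$$
Then $\theta_{ij}(\vec v,\vec u)$ holds at $(w,\sigma)$ exactly when $\hat\theta_{ij}(\vec v,\vec u)$ holds on $\langle w,\sigma,\gamma\rangle$, where $\gamma$ is the word returned by $\prod_x\Psi_i$ at $\vec v$.

In a model of $\Gamma$, the $\theta_{ij}$ therefore define the union, over all $\gamma$, of the bijections between the witnesses of weight $\gamma$. This is a weight-preserving bijection, and Lemma 3 gives $\Gamma\vdash\Phi\approx\Phi'$.

For first-order input, every formula used in this derivation is first-order. ∎

*Remark 2.* The derivation sums over set variables only if the given formulas do. Hence the system is also complete for the logic with MSO conditions and first-order sums.

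*Remark 3.* Axiom (C16) cannot be deleted as well. Reinterpret $\sum_V$ as returning two copies of its usual value. All other axioms remain sound, but (C16) fails.

## VII. An Axiomatization for Concrete Semantics

In this section $R$ is a semiring, not necessarily commutative. The *concrete value* of a formula is obtained by multiplying out each word of its multiset from left to right and adding the results. We write $\sim^R_\Gamma$ for equality of concrete values on all models of $\Gamma$.

### A. Weighted automata

An *automaton* $\mathcal A=(\alpha,\mu,\beta)$ over $A$ consists of a row vector, a square matrix $\mu(a)$ for each letter, and a column vector, all over $R$. Its value on $a_1\cdots a_n$ is $\alpha\mu(a_1)\cdots\mu(a_n)\beta$. A *simulation* from $\mathcal A$ to $\mathcal A'=(\alpha',\mu',\beta')$ is a matrix $T$ with
$$\alpha T=\alpha',\qquad\mu(a)T=T\mu'(a)\ \text{ for all }a,\qquad\beta=T\beta'.$$

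The semiring is *proper* [12] if, over every finite alphabet, any two automata with the same values are connected by a finite chain of simulations, each in either direction. The following are proper: $\mathbb N$ [2], all commutative rings and all finite semirings [12], and the nonnegative rationals and reals [19].

**Theorem 5** ([13]). *For every closed core-wMSO formula there is a nondeterministic finite automaton, with a weight on each transition, such that on each nonempty word the formula returns the multiset of weight sequences of the accepting runs.*

### B. The axioms

Let $x,y,z$ be distinct variables, and let $\mathrm{succ}(y,z)$ say that $z=y+1$. Write $\Psi\langle y{:}r\rangle$ for the step formula $(x=y)\,?\,r:\Psi$. We write $\vdash_R$ for derivability from Tables I and II together.

| | |
|---|---|
| (W1) | $\prod_x\Psi\langle y{:}0\rangle\approx\mathbf 0$ |
| (W2) | $\prod_x\Psi\langle y{:}r+s\rangle\approx\prod_x\Psi\langle y{:}r\rangle+\prod_x\Psi\langle y{:}s\rangle$ |
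| (W3) | $\Gamma\vdash\mathrm{succ}(y,z)$ implies $\Gamma\vdash_R\prod_x\Psi\langle y{:}r\rangle\langle z{:}s\rangle\approx\prod_x\Psi\langle y{:}1\rangle\langle z{:}rs\rangle$ |
| (W4) | $\Gamma,\mathrm{succ}(y,z)\vdash_R\Phi\approx\Phi[z/y]$ implies $\Gamma\vdash_R\Phi\approx\Phi[z/y]$, if $y,z$ are not free in $\Gamma$ and $z$ does not occur in $\Phi$ |

*Table II. Axioms for a semiring $R$.*

Axioms (W1)–(W3) compute with weights at one position or at two adjacent positions. Rule (W4) is induction: a value that is unchanged when $y$ moves one step does not depend on $y$.

### C. Soundness and completeness

By Theorem 4, we may replace a formula with any other that has the same abstract value under the current context. We call this *rearranging*.

**Lemma 7.** *The following rules are derivable, where all indexed sums are finite.*

1. If $\sum_kr_k=\sum_lr'_l$, then $\Gamma\vdash_R\bigoplus_k\prod_x\Psi\langle y{:}r_k\rangle\approx\bigoplus_l\prod_x\Psi\langle y{:}r'_l\rangle$.
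2. If $\sum_kr_ks_k=\sum_lr'_ls'_l$ and $\Gamma\vdash\mathrm{succ}(y,z)$, then
$$\Gamma\vdash_R\bigoplus_k\prod_x\Psi\langle y{:}r_k\rangle\langle z{:}s_k\rangle\approx\bigoplus_l\prod_x\Psi\langle y{:}r'_l\rangle\langle z{:}s'_l\rangle.$$
3. Suppose that $\Gamma\vdash\exists!y.\psi$ and that $y$ does not occur in $\Gamma,\Phi_1,\Phi_2$. Then $\Gamma,\psi\vdash_R\Phi_1\approx\Phi_2$ implies $\Gamma\vdash_R\Phi_1\approx\Phi_2$.

*Proof.* For (1), (W1) and (W2) reduce both sides to the same single product. For (2), apply (W3) to each summand, and then (1) at $z$. For (3), (C16), cases and (C11) give $\Phi_1\approx\sum_y\psi\,?\,\Phi_1\approx\sum_y\psi\,?\,\Phi_2\approx\Phi_2$. ∎

Item (3) lets us *name* a definable position.

Let $N_1,\dots,N_n$ be matrices of compatible dimensions, where $N_1$ has one row and $N_n$ has one column. Their *path multiset* consists of the words
$$(N_1)_{q_0q_1}(N_2)_{q_1q_2}\cdots(N_n)_{q_{n-1}q_n},$$
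one for each sequence of indices. Suppose that the $N_p$ come from a fixed finite set and depend MSO-definably on $(w,\sigma)$ and $p$, with $n=|w|$. Then the path multiset is the abstract value of a formula. This formula sums over set variables encoding the indices, tests that the encoding is valid, and takes the product of the selected entries.

Fix a finite set $U$ of variables, and encode $(w,\sigma)$ by a word $a_1\cdots a_n$ over $A=\Sigma\times2^U$. For an automaton $\mathcal A$ over $A$, take the sequence $\mu(a_1),\dots,\mu(a_n)$. Multiply its first matrix on the left by $\alpha$, and its last on the right by $\beta$. Let $\Phi_{\mathcal A}$ be a formula for the resulting path multiset.

**Lemma 8.** *If there is a simulation from $\mathcal A$ to $\mathcal A'$, then $\vdash_R\Phi_{\mathcal A}\approx\Phi_{\mathcal A'}$.*

*Proof.* Let $T$ be the simulation, and let $y,z$ be fresh. Let $H(y)$ be a formula for the path multiset of
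$$\mu(a_1),\dots,\mu(a_{y-1}),\ \mu(a_y)T,\ \mu'(a_{y+1}),\dots,\mu'(a_n),$$
with the first matrix multiplied on the left by $\alpha$ and the last on the right by $\beta'$. By the simulation equations, this is the sequence defining $\Phi_{\mathcal A'}$ when $y=1$, and the one defining $\Phi_{\mathcal A}$ when $y=n$.

Assume $\mathrm{succ}(y,z)$. The sequences for $H(y)$ and $H(z)$ agree except at places $y$ and $z$, where they are $NT,N'$ and $N,TN'$, respectively. Here $N$ is $\mu(a_y)$, preceded by $\alpha$ if $y=1$, and $N'$ is $\mu'(a_z)$, followed by $\beta'$ if $z=n$. Split into the finitely many cases for $N$ and $N'$.

Rearrange both formulas so that the same outer sums choose all indices except $q_y$. Inside these sums, split into cases $q_{y-1}=p$ and $q_z=p'$. For a common $\Psi$, the two bodies are
$$\bigoplus_q\prod_x\Psi\langle y{:}(NT)_{pq}\rangle\langle z{:}N'_{qp'}\rangle\quad\text{and}\quad\bigoplus_q\prod_x\Psi\langle y{:}N_{pq}\rangle\langle z{:}(TN')_{qp'}\rangle .$$
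They are provably equal by Lemma 7(2), because $(NT)N'=N(TN')$. Discharging the cases and using (C11) gives $\mathrm{succ}(y,z)\vdash_RH(y)\approx H(z)$.

By (W4), $\vdash_RH(y)\approx H(z)$. Name the first position $y$ and the last position $z$, and rearrange. This gives $\Phi_{\mathcal A'}\approx H(y)\approx H(z)\approx\Phi_{\mathcal A}$. ∎

**Theorem 6** (Completeness for proper semirings). *Let $R$ be a proper semiring. For every finite $\Gamma$ and all core-wMSO formulas $\Phi_1,\Phi_2$, we have $\Phi_1\sim^R_\Gamma\Phi_2$ if and only if $\Gamma\vdash_R\Phi_1\approx\Phi_2$.*

*Proof.* The rules of Table I remain sound, since aggregation turns $\uplus$ into addition. Axioms (W1)–(W3) follow from the semiring laws, and (W4) is sound by induction on positions.

Suppose that $\Phi_1\sim^R_\Gamma\Phi_2$, and let $U$ contain all free variables involved. Apply Theorem 5 to the closed formula over $A$ that evaluates $\Phi_i$ on codes of models of $\Gamma$ and returns the empty multiset elsewhere. Replace the initial states by fresh non-final copies, so that the empty word has no accepting run.

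View the result as $\mathcal A_i=(\alpha,\mu,\beta)$, where $\alpha,\beta$ are characteristic vectors and missing transitions have weight $0$. Then $\mathcal A_1$ and $\mathcal A_2$ have the same value on every word. Properness and Lemma 8 give $\vdash_R\Phi_{\mathcal A_1}\approx\Phi_{\mathcal A_2}$. It remains to derive $\Gamma\vdash_R\Phi_i\approx\Phi_{\mathcal A_i}$.

Let $\Phi^\circ$ return the words $\mu(a_1)_{q_0q_1}\cdots\mu(a_n)_{q_{n-1}q_n}$ for all state sequences with $q_0$ initial and $q_n$ final. Under $\Gamma$, it rearranges into $\Phi_i+\Phi''$, where the normal form $\Phi''$ collects the sequences that are not runs. Each word returned by $\Phi''$ contains a $0$. In each summand, under its condition, name the first position $y$ of weight $0$. The product $\prod_x\Psi$ then rearranges into $\prod_x\Psi\langle y{:}0\rangle$, which vanishes by (W1). Hence $\Gamma\vdash_R\Phi^\circ\approx\Phi_i$.

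Next, name the first and last positions, and split on whether $n=1$. If $n=1$, split on $a_1$ and merge all choices of $(q_0,q_1)$ by Lemma 7(1). This leaves the single weight $\alpha\mu(a_1)\beta$.

If $n\ge2$, let outer sums choose $q_1,\dots,q_n$, and split on $a_1$ and $q_1$. Lemma 7(1) merges the choices of $q_0$ into one product whose first weight is $(\alpha\mu(a_1))_{q_1}$. Merge the choices of $q_n$ at the last position in the same way.

In both cases we obtain $\Phi^\circ\approx\Phi_{\mathcal A_i}$. ∎

*Remark 4.* Some hypothesis on $R$ is necessary. Over the tropical semiring $(\mathbb N\cup\{\infty\},\min,+)$ and a two-letter alphabet, equivalence of automata is undecidable [14], while inequivalence is recursively enumerable. The valid equations are therefore not recursively enumerable.

## VIII. Inequality is Not Axiomatizable

Call $\Phi_1\le\Phi_2$ *valid* if $[\![\Phi_1]\!](w,\sigma)$ is a submultiset of $[\![\Phi_2]\!](w,\sigma)$ for all $(w,\sigma)$. Call an equation *satisfiable* if its two sides have the same abstract value at some $(w,\sigma)$. Satisfiability is undecidable when there are at least two weights [1, Theorem 8].

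The following is the classical reduction from Hilbert's tenth problem to questions about rational series [10], [18], written in core-wFO.

**Theorem 7.** *For all nonempty $\Sigma$ and $R$, the valid inequalities of core-wFO are not recursively enumerable, and equational satisfiability is undecidable. If $|\Sigma|\ge2$, this holds already for closed formulas.*

*Proof.* Fix $r\in R$. Translate a monomial $t_{i_1}\cdots t_{i_d}$ into
$$\sum_{y_1}\cdots\sum_{y_d}\Big(\bigwedge_jy_j<z_{i_j}\Big)\,?\prod_xr.$$
Using $+$, extend this to a translation $P\mapsto\Phi_P$ of polynomials in $\mathbb N[t_1,\dots,t_m]$. The formula $\Phi_P$ returns $P(\sigma(z_1)-1,\dots,\sigma(z_m)-1)$ copies of $r^{|w|}$, and every argument in $\mathbb N^m$ occurs.

Thus the equation between $\Phi_P$ and $\Phi_Q$ is satisfiable exactly when $P=Q$ has a solution in $\mathbb N^m$. The inequality $\Phi_{2PQ+1}\le\Phi_{P^2+Q^2}$ is valid exactly when it has none. Solvability is recursively enumerable and undecidable [15], which proves both claims.

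For closed formulas, replace $y_j<z_i$ by the statement that $y_j$ carries $a$ and is preceded by exactly $i-1$ occurrences of $b$. ∎

## IX. Conclusion

The elementary laws of sums, products and conditionals suffice for the equational theories of core-wMSO and core-wFO, because every valid equation comes from a definable bijection between witnesses. Four more rules capture the concrete semantics of core-wMSO over every proper semiring. No effective system captures multiset inclusion.

Our proof of Theorem 6 sums over set variables, so it leaves open whether Table II suffices for core-wFO within first-order derivations. We also do not know whether Theorem 3 extends to finite trees, or how short the derivations of Theorem 4 can be made.
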